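# The Onset of Intermittency in Wind-Driven Fires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert-Dufresne, Kumar, and Redner introduced a forest-fire model on a ring of $L$ sites in which a fire gains intensity from trees and spends it to jump gaps. Their simulations indicate intermittency at lightning rates $f\sim L^{-\mu}$ with $\mu\approx0.8$. We prove that intermittency sets in at $f=(\ln L)^{3+o(1)}/L$, so that the onset exponent is 1 up to logarithms. For $fL=(\ln L)^\alpha$, the quasi-deterministic windows have mean duration $L^{1+o(1)}$. If $\alpha<3$, the chaotic windows have mean duration $\exp[(fL)^{1/3+o(1)}]$ and occupy a fraction $L^{-1+o(1)}$ of the time. If $\alpha>3$, their mean duration is at least $L^{1-o(1)}$ and their fraction is at least $L^{-o(1)}$.

**Introduction:** In the Drossel–Schwabl model, trees grow at random and lightning instantly destroys the cluster that it hits [1]. The limit of rare lightning is understood rigorously in one dimension [2,3]. Fires that jump gaps of fixed range have also been treated, with ignition confined to one site [4]. In these models, the reach of a fire does not depend on how much it has burned.

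Hébert-Dufresne, Kumar, and Redner [5] added this dependence, in the manner of self-reinforcing cascades [6]. They estimated that system-spanning fires recur almost periodically for $f<3.589/L$. In simulations with $f\sim L^{-0.8}$, such cycles alternate with chaotic windows, whose duration grows roughly exponentially with $f$. At larger $f$ the dynamics appears steady. They left an analytical theory open.

Here we determine both time scales and the point at which they meet. The mechanism is a burn front that travels upwind around the ring.

**Model:** Label the sites so that the wind blows toward smaller labels; "above" means upwind. Empty sites grow trees at rate 1, and lightning strikes each site at rate $f$. A strike at $y$ starts a fire that sweeps $y,y-1,\dots$ in turn. Its intensity rises by 1 at each tree and falls by 1 at each empty site. The fire ends at the first site where the intensity is not positive, or when it has swept all $L$ sites, in which case it is a *catastrophe*. Swept sites are left empty, and their number is the *length* of the fire. The ring starts empty.

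Put $\lambda=fL$. Throughout, $A\ge1$ is fixed, $L$ is large, and
$$(\ln L)^{1/A}\le\lambda\le(\ln L)^A .$$
The constants $c,C>0$ depend at most on $A$ and may change between lines. We omit integer parts.

A fire is *large* if its length exceeds $s=L\lambda^{-13}$. The ring is *calm* if the latest large fire was a catastrophe, or if there has been none. Otherwise it is *chaotic*. Catastrophes restart the process, so calm and chaotic windows form an alternating renewal sequence. Let $\tau_0$ and $\tau$ be their mean durations. The long-run fraction of chaotic time is $\phi=\tau/(\tau+\tau_0)$.

**The two time scales:** Our main result is the following.

**Theorem.**
$$L\lambda^{-C}\le\tau_0\le CL/\lambda,\tag{1}$$
$$\tau\ge\min\{e^{c\lambda^{1/3}},\;Le^{-C\ln^6\lambda}\},\tag{2}$$
$$\phi\le L^{-1}e^{C\lambda^{1/3}\ln\lambda}.\tag{3}$$

For $\lambda\le c(\ln L/\ln\ln L)^3$, Eq. (3) gives $\phi\le L^{-1/2}$. The dynamics is therefore still quasi-deterministic far beyond $f\sim1/L$. In this range, (1)–(3) give
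$$c\lambda^{1/3}\le\ln\tau\le C\lambda^{1/3}\ln\lambda .$$
For $\lambda\ge C\ln^3L$, Eqs. (1) and (2) give $\tau\ge L^{1-o(1)}$ and $\phi\ge L^{-o(1)}$.

The exponent $1/3$ has a simple heuristic origin. Suppose that a front circles the ring once per growth cycle, so that the time since burning varies linearly in space. If the oldest sites passed density $1/2$ a time $\xi$ ago, about $L\xi$ sites can launch a lasting fire, each with probability about $\xi$. Such a fire arrives within time $\xi$ when $\lambda\xi^3\sim1$. Each cycle is thus delayed by $\lambda^{-1/3}$, and resynchronizing the ring requires about $\lambda^{1/3}$ atypical cycles in a row.

We now prove (1), (2), and (3) in turn.

**Ages:** The *history* is the list of times and ranges of past fires. Given the history, the sites are occupied independently, and a site last swept a time $a$ ago is occupied with probability $1-e^{-a}$. Indeed, a fire examines only the sites that it sweeps, and it leaves them empty. Crane, Ráth, and Yeo used the same principle for mean-field forest fires [7]. All rates below are conditional on the history.

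We define *major* fires recursively. Let $\sigma(x)$ be the time of the last major fire that swept $x$, initially 0, and call $a_x=t-\sigma(x)$ the *age* of $x$. Put
$$p=\ln2,\qquad u_x=1-2e^{-a_x}.$$
A site is *ripe* if $a_x\ge p$, with *excess* $a_x-p$. Otherwise it is *green*. An excess $\xi\le1$ gives $\xi/2\le u_x\le\xi$, and an age at most $p-\Delta$ gives $u_x\le-\Delta$.

- A fire is *regular* if it starts at a ripe site and either ends at a green site or is a catastrophe.
- An *accident* is a large fire that is not regular.
- Regular fires and accidents are *major*. All other fires are *minor*.

Let $H(t)$ jump by the length of each minor fire and decay exponentially at rate 1. We can couple the true forest to lie inside an *ideal* forest with independent occupation probabilities $1-e^{-a_x}$. The mean number of missing trees is then at most $H$. At any time we may restart $H$ from this mean number, which is at most $L$.

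Read an interval $B$ from the top as a walk with steps $+1$ for trees and $-1$ for empty sites. Let $W(B)$ be its final value, $-R(B)\le0$ its minimum, and $Q(B)=W(B)+R(B)$. Then $Q(B)$ counts the sites of $B$ whose fire would pass its lower end. Changing one site changes $W$, $R$, and $Q$ by at most 2, and adding trees cannot decrease $Q$.

Fires from different sites reach a given site with different intensities. Hence at most $R(B)$ of the potential fires entering $B$ from above end in $B$, and at most one ends at any given site. In the ideal forest, Doob's inequality and gambler's ruin give
$$\mathbb E R(B)\le\min\{2\sqrt L,\,1/v\}\quad\text{if }u_x\ge v\ge0\text{ on }B.\tag{4}$$
The same bound holds for $\mathbb EQ(B)$ if $u_x\le-v$ on $B$.

Let $N$ be the number of major fires in the last $p$ time units, and let $g=\min\{\sqrt L,1/\min_x|u_x|\}$.

**Lemma 1.**

(i) If $B$ is an interval of fewer than $L$ ripe sites, regular fires start in $B$ at rate at most $f(\sum_Bu_x+2\sqrt L)$.

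(ii) Suppose that all sites of $B$ have excess at least $\xi$, where $\xi\le1$, $|B|\xi\ge L\lambda^{-8}$, and $H\le L\lambda^{-10}$. Then large fires start in $B$ at rate at least $f|B|\xi/4$.

(iii) Nonregular fires longer than $\ell$ occur at rate $\nu_\ell\le f[C(L/\ell+N)g+2H]$.

*Proof.* (i) Such a fire leaves $B$, so use $Q=W+R$ and (4).

(ii) At least $Q(B)-s\ge W(B)-s$ sites would start large fires, and $\mathbb EW(B)\ge|B|\xi/2-2H$.

(iii) Cut the ring into blocks of at most $\ell$ sites, each all ripe or all green. Every ripe–green boundary is an end of one of the $N$ recent major fires, so $C(L/\ell+N)$ blocks suffice. A nonregular fire longer than $\ell$ either starts in a green block and leaves it, or enters a ripe block and ends there. Sum the bounds on $Q$ over green blocks and on $R$ over ripe blocks. ∎

**Lemma 2.** Start with at most three distinct ages. For any stopping time $T$, the mean number of accidents by time $T$ is at most
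$$\lambda^C(1+\mathbb ET)/L+4fH(0).$$

*Proof.* We may take $T$ bounded. The total length of minor fires grows at mean rate at most
$$\lambda+\sum_{\ell\le s}\nu_\ell\le C\lambda(\ln L+N)g+H/2 .$$
Since $H$ decays at rate 1,
$$\mathbb E\int_0^TH\,dt\le2H(0)+C\lambda\,\mathbb E\int_0^T(\ln L+N)g\,dt .$$

Next, $g\le C+\sum\min\{\sqrt L,C/|t-t'-p|\}$. The sum is over initial values of $\sigma$ and strike times $t'$ with $|t-t'-p|\le1/2$. The integral of $(1+N)g$ over a unit interval is therefore at most $C(1+m)^2\ln L$, where $m$ counts the strikes in this interval and the two preceding ones.

Wald's identity and $\ln L\le\lambda^A$ now give
$$\mathbb E\int_0^T(1+N)g\,dt\le\lambda^C(1+\mathbb ET),\qquad \mathbb E\int_0^TH\,dt\le2H(0)+\lambda^C(1+\mathbb ET).$$
Insert these into Lemma 1(iii) with $\ell=s$. ∎

We shall often impose three *standing conditions*:

- $H\le L\lambda^{-10}$.
- $N\le\lambda^2$.
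- No fire survives an initial stretch on which $\sum u_x<-L^{2/3}$.

Suppose that initially $H\le L\lambda^{-11}$ and $N\le4\lambda$. The first two conditions then persist while each unit interval has at most $2\lambda$ strikes. Hoeffding's inequality controls the third. Together they fail with probability at most $e^{-c\lambda}$ per unit time.

Under these conditions, accidents have rate at most $3\lambda^{-9}$. Also, if a fire sweeps ripe sites with $\sum u_x\le U$ and then $d$ sites of age at most $p-\Delta$, then
$$(d-1)\Delta\le U+L^{2/3}.\tag{5}$$

**Calm windows:** Start from the empty ring. Let $\Theta$ be the time of the first large fire, and let $\beta$ be the probability that it is not a catastrophe. Then $\tau_0=\mathbb E\Theta/\beta$.

Until $\Theta$ all ages are equal, so any regular fire is a catastrophe. Large fires before time $p$ are accidents, and Lemma 2 gives $\mathbb E\Theta\ge p/2$. After time 1, Lemma 1(ii) gives large fires at rate at least $c\lambda$ whenever $H\le L\lambda^{-10}$. Because $\mathbb E\int_0^\Theta H\,dt\le\lambda s\,\mathbb E\Theta$, this condition fails for a mean time at most $\lambda^{-2}\mathbb E\Theta$. Thus
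$$c\lambda(\mathbb E\Theta-1-\lambda^{-2}\mathbb E\Theta)\le1,$$
and $\mathbb E\Theta\le2$. Lemma 2 now yields $\beta\le\lambda^C/L$.

For a lower bound on $\beta$, take consecutive arcs $J_1,J_2,J_3$, from top to bottom, of lengths $L/12$, $L/3$, $L/12$. The number of sites in $J_1$ whose fire would end in $J_3$ is
$$Q(J_1J_2)-Q(J_2)-Q(J_1J_2J_3)+Q(J_2J_3).$$
In an ideal forest of density $\rho$, a fire has length $2m<L$ with probability $\frac1m\binom{2m-2}{m-1}[\rho(1-\rho)]^m$ [8]. At times in $[p-L^{-1/2},p)$ this is at least $cm^{-3/2}$. The number above therefore has mean at least $c\sqrt L-8H$.

By Lemma 2 and its proof, with probability $1-o(1)$ there is no accident and $H\le L^{1/4}$ up to time $p$. Integrating over the time window shows that the following event has probability at least $cf$:

$(*)$ The first large fire occurs in $[p-L^{-1/2},p)$, has length between $L/3$ and $L/2$, and finds $H\le L^{1/4}$.

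Hence $cf\le\beta\le\lambda^C/L$, which proves (1).

**Fronts:** A bond $(x,x+1)$ is a *front* if $\sigma(x)>\sigma(x+1)$. Let $k$ be the number of fronts. The ring is calm exactly when $k=0$.

A major fire creates at most one front, at its upper end. A regular fire that is not a catastrophe passes from a ripe site to a green one, so it also destroys a front. Thus **$k$ increases only at accidents, and by at most one.** We call any decrease of $k$ a *merger*.

Suppose that $k\ge1$ and that no accident or merger occurs. Unroll the ring onto $\mathbb Z$. Let $X_j$ be the lower site of front $j$, with $X_{j+1}<X_j$ and $X_{j+k}=X_j-L$. In *zone* $j$, the interval $(X_{j+1},X_j]$, the function $\sigma$ is nondecreasing.

Each major fire now belongs to some front $j$. It starts at a ripe site of zone $j-1$ and sweeps the ripe sites below. It then sweeps some green sites at the top of zone $j$; their number is its *overshoot*. The front jumps up to the ignition site.

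At the present time $t$, let $S_j(y)$ be the last value of $\sigma(y)$ while $y$ was in zone $j$. Put $S_j(y)=t$ if $y>X_j(t)$, and $S_j(y)=-\infty$ if $y$ was below zone $j$ from the start. Then $S_j$ is nondecreasing in $y$, and
$$S_j(y+L)=S_{j+k}(y),\qquad S_{j+1}(y)\ge S_j(y)+p,\tag{6}$$
where the inequality holds once front $j+1$ has passed $y$.

From a site $y_0$ and a label $j$, go to the ignition site $y_1$ of the fire that set $S_j(y_0)$. Repeat from $y_1$ and $j-1$. This produces a *chain* $y_0\le y_1\le\dots\le y_n$ with
$$S_j(y_0)=S_{j-n}(y_n)+np+\sum_{i=1}^n\xi_i,\tag{7}$$
where $\xi_i\ge0$ is the excess of $y_i$ at ignition. This is a directed first-passage structure akin to Hammersley's process [9]. Parts (b) and (c) below adapt the usual greedy and path-counting bounds.

**Lemma 3.** Consider a period of length at most $\lambda$. The probabilities below are those of failure before any accident, merger, or violation of the standing conditions. Let $\ln^2\lambda\le n\le\lambda^{2/5}$, $L/\ln\lambda\le Y\le3L$, and $D(n,Y)=n^{3/2}(fY)^{-1/2}$. The constants $c_1,C_1$ are absolute.

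(a) Let $1\le M\le\lambda^{1/3}$. Except with probability $\lambda^Ce^{-cM}$, no interval of $i\ge L\lambda^{-1/2}$ sites has all excesses above $(M/fi)^{1/2}$. Consequently, the sum $U$ of $u_x$ over the ripe sites of any zone obeys $U\le3L(M/\lambda)^{1/2}$. This holds after one time unit, and from the start if fewer than $L\lambda^{-1/2}$ sites are ripe initially.

(b) Except with probability $\lambda^Ce^{-n}$, the following holds for all $j$, $y$, and $t_0$ with $t_0+p$ in the period. If $S_j(y)\le t_0$ and all overshoots in the period are at most $Y/3n$, then
$$S_{j+i}(y-Y)\le t_0+ip+C_1D(n,Y),\qquad0\le i\le n.$$

(c) Fix $j$ and an interval $I$ of $Y$ sites. Except with probability $e^{-n}$, every $n$-step chain from label $j$, with its fires in the period and its ignition sites in $I$, has $\sum\xi_i\ge c_1D(n,Y)$.

*Proof.* Suppose that $B$ is entirely ripe at a stopping time. By Lemma 1(ii), for $\xi\le1$ and $|B|\xi\ge2L\lambda^{-8}$,
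$$\mathbb P(\text{no major fire touches }B\text{ within time }\xi)\le e^{-f|B|\xi^2/16}.\tag{8}$$
In (a) and (b), we round positions to multiples of $L/\lambda$ and times to multiples of $1/\lambda$. A union bound then costs a factor $\lambda^C$.

(a) An offending interval contains a grid interval of at least $i/2$ sites that stayed ripe and untouched for a time $\frac12(M/fi)^{1/2}$ after a grid time. Apply (8). The $i$ oldest sites of a zone form an interval, so
$$U\le L\lambda^{-1/2}+\sum_{i\le L}(M/fi)^{1/2}.$$

(b) Round $y$ down and $t_0$ up, and choose a grid length $b\in[Y/3n,2Y/5n]$. Put $y^i=y-2ib$ and $B_i=(y^{i-1}-b,y^{i-1}]$. Let $t_i$ be the first time from $t_{i-1}+p$ onward at which $B_i$ contains a green site.

By (8), the variables $(fb)^{1/2}(t_i-t_{i-1}-p)$ have conditional tails at most $e^{-z^2/16}$ for $1\le z\le(fb)^{1/2}$. Since $fb\gg n$, an exponential moment bound shows that their sum is at most $Cn$, except with probability $2e^{-n}$.

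It remains to show by induction that $S_{j+i}(y^i)\le t_i$. This is trivial if $t_i$ is not yet past. Otherwise, front $j+i$ has entered $B_i$ by time $t_i$, since the induction hypothesis would else make $B_i$ entirely ripe at that time. Its later fires overshoot by at most $b$, so they do not reach $y^i$.

(c) Split $I$ into $n$ blocks of length $b=Y/n$. Call a fire *cheap* if its excess at ignition is at most $\xi_0=e^{-4}(fb)^{-1/2}$.

Fix a front and a block. The sites from which that front can have a cheap fire form an interval. Each site passes through this range of excess at most once before the front arrives. By Lemma 1(i), the time-integrated rate of these fires is at most
$$fb\xi_0^2/2+2f\lambda\sqrt L\le e^{-8}.$$

A chain visits one of at most $4^n$ nondecreasing sequences of blocks. For a fixed sequence, the integrated rate of cheap fires is at most $ne^{-8}$. By the exponential supermartingale bound, $n/2$ or more occur with probability at most $\exp(ne^{-8}e^8-4n)=e^{-3n}$. Outside an event of probability $4^ne^{-3n}\le e^{-n}$, every chain therefore has $\sum\xi_i\ge n\xi_0/2$. ∎

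**Chaotic windows are long:** Put $\Delta_n=n^{3/2}\lambda^{-1/2}$, $n_0=\ln^2\lambda$, and $\Delta'=(17C_1+3)\Delta_{n_0}$.

*A seed.* After event $(*)$, require the next major fire to come with a delay in $[\Delta',2\Delta']$. Require it also to be regular and to start in the top $L/\lambda$ sites of the unburnt arc. By Lemma 1, such fires have rate at least $\Delta'/10$ during this window, while all major fires have total rate at most $3\lambda\Delta'$. The conditional probability, with the standing conditions and at most $2\lambda$ strikes, is thus at least
$$\tfrac1{10}\Delta'^2e^{-6\lambda\Delta'^2}-e^{-c\lambda}\ge e^{-C\ln^6\lambda}.$$
By (5), the overshoot is $o(L)$.

Restart the clock. Now $k=1$ and $H\le L\lambda^{-11}$. From top to bottom, zone 0 consists of an arc of age 0, an arc of common age in $[\Delta',2\Delta']$, and an old remnant. Each arc has at least $L/4$ sites, and the remnant has at most $L/\lambda$.

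*Safety.* Choose $\epsilon\le1/100$ so that $c_1(3\epsilon)^{-1/2}>2+2C_1$. Then choose $\kappa>0$ so that $(3+2C_1)(2/\epsilon)^{1/2}\kappa^{3/2}<p/4$. Put
$$n(t)=\min\{\kappa\lambda^{1/3},\max(n_0,\lfloor t/2\rfloor)\}.$$
Call time $t$ *safe* if at least $\epsilon L$ sites have age below $p-\Delta_{n(t)}$.

For $t$ in each unit interval, we use Lemma 3 on a period reaching back $n(t)+1$, with $M=(\epsilon/100)^2n(t)$. In part (c) we take a union over the polynomially many relevant labels and grid intervals. We also use part (b) on $[0,2n_0]$ with $n=3n_0$. These estimates fail with probability at most $\lambda^Ce^{-cn(t)}$ per unit time. By Lemma 2, with probability at least $1/2$ they all hold, with the standing conditions and no accident, until
$$T_*=\min\{e^{c\lambda^{1/3}},L\lambda^{-C}\}.$$
We show that every time up to $T_*$ is then safe.

While times are safe, (5) and Lemma 3(a) bound the overshoot of a fire at time $t'$ by
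$$\epsilon L/[20\,n(t')].\tag{9}$$
In particular, no catastrophe occurs. Suppose that $t$ is the first unsafe time, and write $n=n(t)$ and $\Delta=\Delta_n$. By Lemma 3(a), all sites except the oldest $\epsilon L$ and the youngest $\epsilon L$ have ages in $[p-\Delta,p+\Delta]$.

*Case $t\le2n_0$.* Every site has been passed at most $3n_0$ times. Apply Lemma 3(b) with $3n_0$ steps and $Y=L/10$, starting $L/100$ below the top of either seed arc. By (9), front 0 does not sweep this starting site again.

Together with (6), this shows that on the lowest $L/8$ sites of each arc, $\sigma$ exceeds its initial value by a multiple of $p$ plus a number in $[0,17C_1\Delta]$. Since $\Delta'=o(1)$, ages in the two groups differ by at least $3\Delta$ modulo $p$. This is a contradiction.

*Case $t>2n_0$.* Write the current zone $j$ as $(X-L,X]$, and put
$$y_+=X-\epsilon L,\qquad y_-=X-L+\epsilon L,\qquad\theta=t-(n+1)p.$$
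Both $S_j(y_\pm)$ lie within $\Delta$ of $t-p$. Throughout the relevant period $n(t')\ge n/3$, so (9) supplies the overshoot bound in Lemma 3(b). That lemma gives
$$S_{j-n}(X+\epsilon L)>\theta+p/2,\tag{10}$$
$$S_{j-n}(y_+)>\theta-(1+2C_1)\Delta.\tag{11}$$
Indeed, if (10) failed, the choice $Y=\epsilon L/2$ would give $S_j(X+\epsilon L/2)<t$, although front $j$ has not reached that site. If (11) failed, the choice $Y=L/2$ would give $S_j(y_-)<t-p-\Delta$.

Follow the chain from $y_+$ for $n$ steps. By (6) and (11), its fires lie in the period. Equation (7) gives
$$S_{j-n}(y_n)+\sum\xi_i\le\theta+\Delta .$$
By (10), the chain stays below $X+\epsilon L$, so it lies in a grid interval of $3\epsilon L$ sites. By (11), $\sum\xi_i\le(2+2C_1)\Delta$. But Lemma 3(c) gives $\sum\xi_i\ge c_1(3\epsilon)^{-1/2}\Delta$, contradicting the choice of $\epsilon$.

Thus the seed survives until $T_*$ with probability at least $1/2$, and
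$$\beta\tau\ge cf\,e^{-C\ln^6\lambda}\,T_* .$$
Since $\beta\le\lambda^C/L$, this proves (2).

**Chaotic windows end:** The upper bound must cover any number of fronts.

**Lemma 4.** Whatever the history, if $k\ge1$, then a merger occurs within time $\lambda$ with probability at least $q=e^{-C\lambda^{1/3}\ln\lambda}$.

Starting from the empty ring, mergers cannot outnumber accidents. Averaging Lemma 4 over time and using Lemma 2 gives $q\phi\le\lambda\cdot\lambda^C/L$, which is (3).

*Proof of Lemma 4.* Restart $H$ and wait a time $\ln^2\lambda$. If a merger has occurred, we are done. Otherwise, with probability $1-o(1)$, we have had $H\le L\lambda^{-11}$ and the standing conditions for the last unit of time. Call the present time 0, and put
$$\delta=\lambda^{-4},\qquad w=L\lambda^{-2},\qquad\gamma=\lambda^{-1/3},\qquad n=K\lambda^{1/3},$$
where $K$ is a large constant.

We construct a modified law $\tilde{\mathbb P}$ for the history. To *force* a fire in a block of $w$ sites of excess at least $\delta$, multiply by $\lambda^{10}$ the rates of regular fires starting there, until one occurs. Their natural total rate is at least $\lambda^{-5}/5$, so one occurs within time $\delta$, except with probability $e^{-\lambda/5}$.

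Other rates are unchanged until Step 3. Lemma 3(a) therefore remains valid, and Lemma 3(c) remains valid for chains without forced fires. The construction takes time $O(n)$. With $\tilde{\mathbb P}$-probability $1-o(1)$ the following hold, and we assume them.

- The standing conditions hold, no accident occurs, and forced fires arrive in time.
- Until Step 3, every zone has $U\le3L\lambda^{-1/2}\ln\lambda$.
- If the first major fire occurs before time 1, it comes at least $\lambda^{-3}$ after the preceding strike.
- No unforced fire starts or ends in a *guarded* set of at most $w$ sites, specified below. Such fires have rate at most $2fw=2/\lambda$.

Call a zone *frail* if all its ages are at least $p-\gamma$. Steps 1 and 2 show that a merger or a frail zone appears by time $n+4$. Suppose that neither does. Then every front fires at least once in each interval of length $p-\gamma$.

*Step 1: holding back one site.* Give the label 0 to the front of the first major fire. Place a marker $Z_0$ just below the range of this fire. Whenever a fire of front $j$ sweeps the marker $Z_j$, move the marker to just below that fire's range. Once $Z_j$ is ripe, at a time $r_j$, front $j$ cannot sweep it, and its position is final.

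From time $r_j+\delta$, force a fire in $(Z_j-w,Z_j]$ for as long as front $j+1$ has not entered this block. Let $t_{j+1}\in[r_j+\delta,r_j+2\delta]$ be the time at which this is complete. Start the marker $Z_{j+1}$ at $X_{j+1}$, and guard $(X_{j+1},Z_j]$ until front $j+1$ next fires. Do this for $0\le j\le n$.

Define the jump at the marker and its shortfall by
$$\Lambda_j=S_j(Z_j+1)-S_j(Z_j),\qquad\gamma_j=p-\Lambda_j.$$
Initially $\Lambda_0\ge\lambda^{-3}$. Suppose that the jump exceeds $2\delta$ at time $r_j$. Then $Z_j+1$ is still green at time $t_{j+1}$, so front $j+1$ has not passed $Z_j$. Its next fire starts above $Z_j$, no earlier than $S_j(Z_j+1)+p$. This is a wait of at least $\min(\Lambda_j,p)-2\delta$. Since no zone is frail,
$$\gamma_j\ge\gamma/2,\qquad r_j=S_j(Z_j)+p.\tag{12}$$
That next fire also moves $Z_{j+1}$ before it ripens. Consequently,
$$S_{j+1}(Z_{j+1})\le S_j(Z_j)+p+2\delta,\qquad S_{j+1}(Z_{j+1}+1)\ge S_j(Z_j+1)+p.\tag{13}$$
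The jump thus loses at most $2\delta$ per stage and always exceeds $2\delta$, which closes the induction.

The last fire of front $j$ to sweep $Z_j+1$ found ages at most $p-\gamma_j$ throughout its overshoot. By (5),
$$Z_{j-1}-Z_j\le w+4L\lambda^{-1/2}(\ln\lambda)/\gamma_j.\tag{14}$$

*Step 2: the jump grows.* Follow the chain from $Z_j+1$ for $m\le j$ steps. At each label $i$ its site $y$ lies above $Z_i$, because every fire of front $i+1$ after $t_{i+1}$ starts above $Z_i$.

Moreover, $S_i(y)<S_i(Z_i)+p$. Otherwise (7) and (13) would give $\Lambda_j\ge p-2n\delta$, contrary to (12). This has two consequences. First, $y<Z_i+L$ by (6). Second, the chain contains no forced fire, since its fire at label $i$ occurs strictly between $t_i$ and $r_i$.

If $Z_0-Z_j\le L$, the chain therefore lies in $(Z_0-L,Z_0+L)$, an interval known at time $r_0$. We may assume that Lemma 3(c) holds in this interval for all $j\le n$ and $\ln^2\lambda\le m\le j$. Equations (7), (12), and (13) then give
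$$\gamma_{j-m}\ge\gamma_j-2m\delta+\sum\xi_i\ge c\,m^{3/2}\lambda^{-1/2}.\tag{15}$$
Using (12) for $m\le\lambda^{1/9}$ and (15) for larger $m$, we obtain, for $j<n$,
$$\sum_{i\le j+1}\gamma_i^{-1}\le C\lambda^{4/9}.$$
Then (14) gives
$$Z_0-Z_{j+1}\le nw+CL\lambda^{-1/18}\ln\lambda\le L .$$
By induction, (15) holds for $j=m=n$. It says that $\gamma_0\ge cK^{3/2}$, which exceeds $p$ for large $K$. This contradicts $\Lambda_0>0$.

*Step 3: removing a frail zone.* As soon as some zone $j$ is frail, stop the preceding construction. Suppress the regular fires that start in zone $j-1$ until zone $j$ is entirely ripe. This takes time at most $\gamma$. During that time zone $j-1$ has $U\le3L\lambda^{-1/2}\ln\lambda+L\gamma$. By Lemma 1(i), the integrated suppressed rate is at most $2\lambda\gamma^2=2\lambda^{1/3}$.

Any regular fire that now crosses front $j$ must pass through all of zone $j$, and so causes a merger. Guard the $w$ sites just above $X_j$. Unless a merger occurs, no major fire touches them. After a time $p+\delta$, force a fire there. It causes a merger.

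Thus a merger has $\tilde{\mathbb P}$-probability $1-o(1)$. At most $n+2$ fires were forced. On the event just described, the likelihood formula for point processes [10] gives
$$d\tilde{\mathbb P}/d\mathbb P\le\lambda^{10(n+2)}e^{2\lambda^{1/3}}.$$
The lemma follows, and with it the Theorem. ∎

**Discussion:** The two time scales have different origins. A calm window ends when a nearly critical fire dies after burning a sizable part of the ring, which takes $L^{1+o(1)}$ cycles. The front left behind is metastable, and removing it costs a probability $\exp[-(fL)^{1/3+o(1)}]$. Balancing the two gives the onset at $f=(\ln L)^{3+o(1)}/L$.

The logarithmic factor may explain the exponents fitted in Ref. [5]. The function $(\ln L)^3/L$ has local exponent $1-3/\ln L$, which equals $0.67$ at $L=10^4$ and $0.74$ at $L=10^5$. The fitted values there range from $0.68$ to $0.8$. This agreement is only suggestive, because the Theorem is asymptotic and its constants are not optimized.

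Three questions remain open. Our bounds on $\ln\tau$ differ by a factor $\ln\lambda$. We treat only polylogarithmic $fL$. Finally, above the onset we prove $\phi\ge L^{-o(1)}$ but not $\phi\to1$, so we do not establish the fully steady regime of Ref. [5]. That would require following a chaotic window through the creation of many further fronts.
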